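# Uniqueness and non-uniqueness for $|u_t|^{p-2}u_t-\Delta_m u=f$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite-energy solutions of $|u_t|^{p-2}u_t-\Delta_mu=f$ are unique for all data if and only if $p=2$ or $m=2$. For all exponents, they are unique when the initial datum is continuous and $f$ has bounded variation in time with values in $L^\infty$. For $|u_t|^{p-2}u_t=\Delta_pu$ in a planar domain, uniqueness holds for all data in $W_0^{1,p}$ if and only if $p\ge2$. This answers a question of Hynd and Lindgren.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded domain, $Q=\Omega\times(0,T)$, $1<p,m<\infty$, and $\beta_q(z)=|z|^{q-2}z$. Consider
$$\beta_p(u_t)-\Delta_mu=f\ \text{ in }Q,\qquad u=0\ \text{ on }\partial\Omega,\qquad u(0)=g, \tag{P}$$
with $g\in W_0^{1,m}\cap L^p$ and $f\in L^{p'}(Q)$. A *solution* is a function $u\in L^\infty(0,T;W^{1,m}_0)$ with $u,u_t\in L^p(Q)$ and $u(0)=g$ that satisfies the equation weakly for a.e. $t$. The case $m=p$, $f=0$,
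$$|u_t|^{p-2}u_t=\Delta_pu, \tag{H}$$
is the gradient flow of the $p$-Dirichlet energy in $L^p$.

### Previous results

Existence goes back to Colli–Visintin [CV] and Colli [C]. Akagi and Schimperna extended it to variable exponents [AS] and to Musielak–Orlicz spaces [AS2].

Uniqueness is classical when one operator is linear [CV, C]: subtract the equations and test with $u-v$ if $p=2$, or with $u_t-v_t$ if $m=2$. When both operators are nonlinear, it is recorded as open in [H]. The counterexamples that I know of use either a lack of strict monotonicity or a non-monotone lower-order term; see [C] and [OSS, §3].

Two methods select a distinguished solution.

- Bénilan and Ha [BH, Ha] use accretivity in $L^\infty$.
- Hynd and Lindgren [HL1] show that the implicit scheme for (H) converges to the unique viscosity solution, which is also a weak solution. They assume that $p\ge2$, that $\partial\Omega$ is smooth, and that $g$ is continuous and dominated by a ground state. See also [H, HL2].

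In [HL1], uniqueness of weak solutions is proved when $g$ is a ground state. For general data, the authors write that "it is unknown whether weak solutions are unique or if each weak solution is a viscosity solution". I know of no later answer. The recent uniqueness theorem [AP] concerns a different equation, $\partial_t\beta_p(u)=\Delta_pu$.

### New results

Let $C_0(\Omega)$ denote the continuous functions on $\overline\Omega$ that vanish on $\partial\Omega$.

**Theorem A.** *Let $g\in C_0(\Omega)$, which is automatic if $m>n$. Suppose that $f\in BV([0,T];L^\infty(\Omega))$, or that $p\ge2$ and $f$ belongs to the Bochner space $L^\infty(0,T;L^\infty(\Omega))$. Then (P) has at most one solution $u$. If $v$ is a solution with the same $f$ and any initial datum, then*
$$\|(u(t)-v(t))_\pm\|_\infty\le\|(g-v(0))_\pm\|_\infty .$$

Section 2 proves a more general statement, which covers variable exponents, convex integrands and the fractional $m$-Laplacian. Neither the hypothesis on $g$ nor the one on $f$ can be dropped.

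**Theorem B.** *Let $n=2$ and $1<p<2$. There is $g\in W_0^{1,p}(\Omega)$, smooth except at one point, for which (H) has two different solutions. Hence, in the plane, (H) is uniquely solvable for every $g\in W^{1,p}_0(\Omega)$ if and only if $p\ge2$.*

**Theorem C.** *Let $n\ge1$, $p\ne2$ and $m\neq2$. There is $f\in L^\infty(Q)$ for which (P) with $g=0$ has two different bounded solutions. Hence uniqueness holds in (P) for all data if and only if $p=2$ or $m=2$.*

For (H), I do not decide uniqueness for every discontinuous datum when $n\ge3$, $p\le n$ and $p\ne2$. Corollary 6 gives it for generic data.

### Method

We work in the setting of [AS], where two of our tools have counterparts: a resolvent with the step size placed *inside* the nonlinearity, and a chain rule in the space-time space $L^{p(\cdot)}(Q)$. In that space one can operate in time separately at each point $x$. We prove a chain rule for the running maximum $\max_{s\le t}u(x,s)$. It allows us to compare every finite-energy subsolution with the iterates of the resolvent. This proves Theorem A, and it reduces Theorems B and C to constructing subsolutions.

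Notation introduced within Sections 3 and 4 is local to those sections.

## 2. The comparison principle

### 2.1 Setting

Let $p(\cdot)$ be measurable, with $1<p^-\le p(\cdot)\le p^+<\infty$. Let $\beta(x,s)$ be a Carathéodory function, strictly increasing in $s$, with $\beta(x,0)=0$ and
$$C^{-1}|s|^{p(x)-1}-C\le|\beta(x,s)|\le C(1+|s|^{p(x)-1}).$$
We usually omit $x$. Let $\phi:L^{p(\cdot)}(\Omega)\to[0,\infty]$ be proper, convex and lower semicontinuous. We assume the truncation property familiar from nonlinear Dirichlet forms (cf. [CG]):
$$\phi(y+e)+\phi(z-e)\le\phi(y)+\phi(z)\quad\text{for } e=(z-y-k)_+,\ k\in[0,\infty). \tag{1}$$

Let $\mathcal A(z)$ be the set of $\xi\in L^{p'(\cdot)}(\Omega)$ such that
$$\phi(y+e)\le\phi(y)+\langle\xi,e\rangle\quad\text{for all }y\in D(\phi),\ k\ge0,\ e=(z-y-k)_+. \tag{2}$$
By (1), $\partial\phi(z)\subset\mathcal A(z)$. It follows that
$$\langle\xi-\eta,(z-y-k)_+\rangle\ge0\quad\text{if }\xi\in\partial\phi(z),\ \eta\in\partial\phi(y),\ k\ge0. \tag{3}$$

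A *subsolution* of $\beta(u_t)+\partial\phi(u)\ni f$ is a function $u$ with $u,u_t\in L^{p(\cdot)}(Q)$ and $f(t)-\beta(u_t(t))\in\mathcal A(u(t))$ for a.e. $t$. A function $v$ is a *supersolution* if $-v$ is a subsolution for the reflected data $\phi(-\,\cdot)$, $-\beta(-\,\cdot)$, $-f$. These data satisfy the same assumptions. Every solution is both a subsolution and a supersolution.

### 2.2 A chain rule for running maxima

**Lemma 1.** *Let $u,u_t\in L^{p(\cdot)}(Q)$ and $\xi\in L^{p'(\cdot)}(Q)$, with $\xi(t)\in\mathcal A(u(t))$ for a.e. $t$. Let $\theta:[0,T]\to[0,\infty)$ be Lipschitz, and let $w\in D(\phi)$ satisfy $u(0)\le w+\theta(0)$. Put*
$$Y(x,t)=w(x)\vee\max_{s\le t}\big(u(x,s)-\theta(s)\big).$$
*Then $\phi(Y(T))\le\phi(w)+\iint_Q\xi\,Y_t$.*

*Proof.* Put $z=u-\theta$. For a.e. $x$, both $z(x,\cdot)$ and $Y(x,\cdot)$ are absolutely continuous, and $0\le Y_t\le|z_t|$.

For $0<\tau<h$, let $s_0=0$ and let $s_1<\dots<s_N$ be the points of $\tau+h\mathbb Z$ in $(0,T]$. Put $\xi^h=\xi(s_i)$ on $(s_{i-1},s_i]$, and $\xi^h=0$ after $s_N$. The average over $\tau$ of $\int_0^{s_N}\!\int_\Omega|\xi^h-\xi|^{p'(x)}$ equals
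$$\frac1h\int_0^h\!\int_r^T\!\!\int_\Omega|\xi(x,s)-\xi(x,s-r)|^{p'(x)}\,dx\,ds\,dr .$$
This tends to $0$, because time translations are continuous when the exponent does not depend on $t$. We can therefore choose $\tau=\tau(h)$ so that $\xi^h\to\xi$ in $L^{p'(\cdot)}(Q)$ and $\xi(s_i)\in\mathcal A(u(s_i))$ for all $i\ge1$.

Let $Y_0=w$ and $Y_i=Y_{i-1}\vee z(s_i)$. Let $Y^h$ be the piecewise affine interpolant, constant after $s_N$. Apply (2) with $y=Y_{i-1}$ and $k=\theta(s_i)$, and sum:
$$\phi(Y_N)\le\phi(w)+\sum_i\langle\xi(s_i),Y_i-Y_{i-1}\rangle=\phi(w)+\iint_Q\xi^h\,Y^h_t .$$
Since $0\le Y_i-Y_{i-1}\le\int_{s_{i-1}}^{s_i}|z_t|\,dt$, Jensen's inequality bounds $Y_t^h$ in $L^{p(\cdot)}(Q)$. Also $Y^h\to Y$ pointwise, dominated by $|w|+|z(0)|+\int_0^T|z_t|\,dt\in L^{p(\cdot)}(\Omega)$. Hence $Y^h_t\rightharpoonup Y_t$ weakly and $Y_N\to Y(T)$ strongly. Lower semicontinuity of $\phi$ finishes the proof. ∎

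**Lemma 2.** *In Lemma 1, suppose also that $\eta\in\partial\phi(w)$ and that $\xi<\eta$ a.e. on the set $\{u-\theta\ge w,\ u_t>\theta'\}$. Then $u\le w+\theta$.*

*Proof.* Lemma 1 gives
$$0\le\phi(Y(T))-\phi(w)-\langle\eta,Y(T)-w\rangle\le\iint_Q(\xi-\eta)Y_t .$$
At a.e. point where $Y_t>0$ we have $Y=z$, since otherwise $Y$ is locally constant in time. At such a point $Y-z$ has a minimum in time, so $z_t=Y_t>0$. Thus $\xi<\eta$ a.e. on $\{Y_t>0\}$, which forces $Y_t=0$. ∎

### 2.3 Comparison with the resolvent

We assume one of the following.

- **(F0)** $f\in L^\infty(\Omega)$ is independent of $t$.
- **(F1)** $\beta(x,s)=|s|^{p(x)-2}s$ and $f\in BV([0,T];L^\infty(\Omega))$.
- **(F2)** $\beta(x,s)=|s|^{p(x)-2}s$, $p^-\ge2$, and $f:(0,T)\to L^\infty(\Omega)$ is bounded and strongly measurable.

Let $\mathcal D_0=\{w:\partial\phi(w)\cap L^\infty\ne\emptyset\}$. Let $\mathcal D$ be the set of functions at zero $L^\infty$-distance from $\mathcal D_0$.

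Fix $w_0\in\mathcal D_0$ and a bounded $\eta_0\in\partial\phi(w_0)$. Let $h=T/N$, and let $f_j$ be the mean of $f$ over $((j-1)h,jh)$. With $\psi(s)=\int_0^s\beta$, let $w_j$ minimize
$$\phi(w)+\int_\Omega h\,\psi\Big(\frac{w-w_{j-1}}h\Big)-\langle f_j,w\rangle .$$
This is the modified resolvent of [AS, §4.1], with a source term. Thus
$$\eta_j:=f_j-\beta(d_j)\in\partial\phi(w_j),\qquad d_j:=(w_j-w_{j-1})/h. \tag{4}$$

**Proposition 3.** *There are numbers $\varepsilon_h\to0$ such that, for every $k\ge0$, every subsolution with $u(0)\le w_0+k$ satisfies*
$$u(t)\le w_j+k+\varepsilon_h\quad\text{whenever }|t-jh|\le h.$$
*Under (F0) one can take $\varepsilon_h=O(\sqrt h)$.*

*Proof.* **Step 1.** For each $\varepsilon\in(0,1)$ there is $L$, independent of $h$ and $j$, such that
$$\beta(d_j+a_j(t))-\beta(d_j)\ge\|f(t)-f_j\|_\infty,\qquad a_j(t):=\varepsilon+L\|f(t)-f_j\|_\infty. \tag{5}$$
Under (F0) this holds even with $\varepsilon=L=0$. Under (F2), use $\beta(d+a)-\beta(d)\ge a(a/2)^{p(x)-2}$ and take $L=(2/\varepsilon)^{p^+-2}$.

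Under (F1), the inverses $\beta(x,\cdot)^{-1}$ are equicontinuous on bounded sets, so it suffices to bound $d_j$ uniformly. Put $f_0=f_1$ and $\delta_j=\|f_j-f_{j-1}\|_\infty$. Choose a constant $D_0\ge1$ with $|f_0-\eta_0|\le\beta(D_0)$, and set
$$D_j=D_{j-1}(1+\delta_j)^{1/(p^--1)}.$$
Then $\beta(D_j)\ge\beta(D_{j-1})+\delta_j$. The $D_j$ are uniformly bounded because $\sum\delta_j\le\operatorname{Var}f$.

If $|f_{j-1}-\eta_{j-1}|\le\beta(D_{j-1})$, then $\eta_j<\eta_{j-1}$ on $\{d_j>D_j\}$. By (3) with $k=hD_j$, this set is null. Likewise $d_j\ge-D_j$. Induction gives the bound.

**Step 2.** Choose $M\ge 0$ with $\beta(M)\ge\|f\|_\infty+\|\eta_0\|_\infty$. Define nonnegative Lipschitz functions by
$$\theta_0(t)=k+Mt,\qquad\theta_j'=\frac{\theta_{j-1}-\theta_j}h+a_j,\quad\theta_j(0)=k .$$
We claim that $u\le w_j+\theta_j$ on all of $Q$, for every $j$.

Put $\xi=f-\beta(u_t)$. For $j=0$ the claim follows from Lemma 2. Assume it for $j-1$. On the set $\{u-\theta_j\ge w_j,\ u_t>\theta_j'\}$ we have
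$$\theta_{j-1}-\theta_j\ge u-w_{j-1}-\theta_j\ge hd_j .$$
So $u_t>d_j+a_j$ there, and (5) gives $\xi<\eta_j$. Lemma 2 proves the claim for $j$.

**Step 3.** We estimate $\theta_j$, in the spirit of Crandall–Liggett [CL]. Let $S_i$ be a sum of $i$ independent exponential random variables of mean $h$. Then $\mathbb E|S_i-ih|\le\sqrt{Th}$ for $i\le N$. Solving the recursion gives
$$\theta_j(t)-k=M\,\mathbb E(t-S_j)_++h\sum_{i=1}^j\mathbb E\big[a_{j+1-i}(t-S_i);\,S_i<t\big].$$
For $|t-jh|\le h$, this is at most $M(h+\sqrt{Th})+\varepsilon T+LR_h(f)$, where
$$R_h(f)=\sup_{|t-jh|\le h}\ h\sum_{i=1}^j\mathbb E\big[\|f(t-S_i)-f_{j+1-i}\|_\infty;\,S_i<t\big].$$
The densities of the $S_i$ sum to at most $1/h$. Hence the seminorm $R_h$ satisfies $R_h(f)\le2\|f\|_{L^1(0,T;L^\infty)}$. For Lipschitz $f$ we have $R_h(f)\le T\operatorname{Lip}(f)(2h+\sqrt{Th})$. By density, $R_h(f)\to0$ for every Bochner integrable $f$. Since $\varepsilon$ is arbitrary, the proposition follows. ∎

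**Theorem 4.** *Assume (F0), (F1) or (F2). Let $u$ be a subsolution and $v$ a supersolution. If $u(0)\le g+k_1$ and $v(0)\ge g-k_2$ for some $g\in\mathcal D$ and $k_1,k_2\ge0$, then $u\le v+k_1+k_2$.*

*Proof.* Choose $w_0\in\mathcal D_0$ with $\|w_0-g\|_\infty\le\delta$. Proposition 3 and its reflection compare $u$ and $v$ with the same $w_j$. This gives $u-v\le k_1+k_2+2\delta+o(1)$ as $h\to0$. Let $\delta\to0$. ∎

### 2.4 Applications

We consider two energies.

**(a)** $\phi(w)=\int_\Omega F(x,\nabla w)$ for $w\in W_0^{1,m(\cdot)}$, and $\phi=+\infty$ otherwise. Here $m(\cdot)$ is log-Hölder continuous with $m^->1$. The integrand $F\ge0$ is Carathéodory and convex in the gradient, with
$$C^{-1}|z|^{m(x)}-C\le F(x,z)\le C(1+|z|^{m(x)}).$$

**(b)** $\phi(w)=\iint_{\mathbb R^{2n}}|w(x)-w(x')|^m|x-x'|^{-n-sm}\,dx\,dx'$, where $0<s<1$ and $w=0$ outside $\Omega$.

For (a), (1) holds with equality on $D(\phi)$. For (b), it follows from convexity, since $e(x)-e(x')$ lies between $0$ and $(z-y)(x)-(z-y)(x')$.

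**Lemma 5.** *In both cases $C_0(\Omega)\subset\mathcal D$.*

*Proof.* It suffices to treat $g\in C_c^\infty(\Omega)$. Let $w$ minimize $\phi(w)+\int h\psi((w-g)/h)$. Since $\psi$ is superlinear, $w\to g$ in $L^1$ as $h\to0$.

Let $e=(w-g-k)_+$ and $A_k=\{e>0\}$. Minimality gives $\phi(w)\le\phi(w-e)$, so (1) gives $\phi(g+e)\le\phi(g)$.

In case (a) this yields $\int|\nabla e|\le C|A_k|$. Sobolev's inequality then gives $\int e\le C|A_k|^{1+1/n}$.

In case (b), the inequality $|a+b|^m-|a|^m\ge2^{1-m}|b|^m-2|a|^m$ yields $\phi(e)\le C|A_k|$. Moreover,
$$\int_{\mathbb R^n\setminus A_k}|x-x'|^{-n-sm}dx'\ge c|A_k|^{-sm/n}.$$
Together with Hölder's inequality, these give $\int e\le C|A_k|^{1+s/n}$.

In both cases $I(k)=\int(w-g-k)_+$ satisfies $I\le C(-I')^{1+\sigma}$, with $\sigma>0$ and $C$ independent of $h$. Hence $I(k)=0$ for $k\ge CI(0)^{\sigma/(1+\sigma)}$. The same argument applies to $g-w$, so $\|w-g\|_\infty\to0$. Finally, $-\beta((w-g)/h)\in\partial\phi(w)$ is bounded, so $w\in\mathcal D_0$. ∎

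Theorem 4 and Lemma 5 prove **Theorem A**, together with its analogues for the variable exponent equation of [AS] and the nonlocal equation of [HL2].

From now on the exponents are constant. We use the following facts from [HL1, §2].

**(K)** Equation (H) has a solution for every $g\in W^{1,p}_0$. If $g_i\rightharpoonup g$ in $W_0^{1,p}$, then any solutions with data $g_i$ have a subsequence converging in $C([0,T];L^p)$ to a solution with datum $g$.

**Corollary 6.** *(i) For all $n$ and $p$, (H) has a unique solution for every $g$ in a dense $G_\delta$ subset of $W_0^{1,p}$.*

*(ii) If $p\ge2$, $\partial\Omega$ is smooth and $g\in C_0(\Omega)\cap W_0^{1,p}$, then the weak solution of (H) is a viscosity solution.*

*Proof.* (i) By (K), the diameter of the solution set in $C([0,T];L^p)$ is an upper semicontinuous function of $g$. By Theorem A it vanishes on $C_c^\infty$.

(ii) For $g\in C_c^\infty$, combine uniqueness with the theorem of [HL1] quoted in the introduction. For general $g$, Theorem A shows that the solution is a uniform limit of such viscosity solutions. ∎

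We also need two standard facts about $\phi(w)=\frac1m\int|\nabla w|^m$.

First, let $z\in W^{1,m}\cap L^p$ satisfy $z_+\in W_0^{1,m}$ and $-\Delta_mz\le\xi$ weakly, with $\xi\in L^{p'}$. Then $\xi\in\mathcal A(z)$, because
$$\phi(y+e)-\phi(y)\le\int\beta_m(\nabla z)\cdot\nabla e\le\langle\xi,e\rangle.$$
So ordinary weak subsolutions are subsolutions in the sense of §2.1.

Second, if $-\Delta_my\le\xi$ and $-\Delta_mz\le\eta$ with $\xi,\eta\in L^1_{\rm loc}$, then Kato's inequality holds:
$$-\Delta_m(y\vee z)\le\xi1_{\{y>z\}}+\eta1_{\{y\le z\}}.$$
To see this, test with $\zeta\chi_\epsilon$ and $\zeta(1-\chi_\epsilon)$, where $\chi_\epsilon=\min\{1,(y-z)_+/\epsilon\}$, add, and let $\epsilon\to0$. Thus maxima of subsolutions are subsolutions.

## 3. Proof of Theorem B

Let $n=2$, $1<p<2$ and $\beta=\beta_p$, and assume $0\in\Omega$. Fix $0<\gamma<(2-p)/p$. We use polar coordinates $(r,\theta)$ for $y\in\mathbb R^2$. For a constant $\Lambda>0$ chosen below, put
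$$\mathcal EU=\gamma U+y\cdot\nabla U,\qquad\mathcal PU=\Delta_pU+\Lambda\beta(\mathcal EU),\qquad\rho(t)=\big(p'\Lambda^{1/(p-1)}t\big)^{1/p'}.$$
A direct computation shows that $\rho(t)^{-\gamma}U(x/\rho(t))$ is a subsolution of (H) exactly when $\mathcal PU\ge0$.

We construct a self-similar solution that vanishes to high order at the origin, and we show that its value there is unstable. Deriving non-uniqueness from an unstable self-similar solution is the strategy proposed by Jia and Šverák [JS] for the Navier–Stokes equations.

The lower-order term of $\mathcal P$ is locally bounded by $C(|U|^{p-1}+|\nabla U|^{p-1})$. The following classical results therefore apply to $\mathcal PU=0$.

- On a bounded Lipschitz domain, let $\underline U\le\overline U$ be a weak subsolution and a weak supersolution in $W^{1,p}$. Then there is a solution between them with boundary values $\underline U$ [DH].
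- Solutions are locally bounded in terms of their $L^p$ norms, and nonnegative solutions satisfy Harnack's inequality [S].
- Bounded solutions satisfy local $C^{1,\alpha}$ estimates [D, T]. Where $\nabla U\ne0$, Schauder theory then gives $C^{2,\alpha}$ estimates.

The estimates are uniform for bounded $\Lambda$.

### Step 1. A homogeneous $p$-harmonic function

We recall the functions of Krol' and Aronsson (see [Ar]). For $k>1$, put $D(\vartheta)=\sin^2\vartheta+(p-1)\cos^2\vartheta$ and solve
$$\vartheta'=1+\frac{(k-1)(p-1)}{D(\vartheta)},\qquad\frac{\varrho'}{\varrho}=\frac{(k-1)(2-p)\sin\vartheta\cos\vartheta}{D(\vartheta)},\qquad\vartheta(0)=0,\quad\varrho(0)=1 .$$
Put $\Theta=k^{-1}\varrho\sin\vartheta$. Then
$$\Theta'=\varrho\cos\vartheta,\qquad(\varrho^{p-1}\cos\vartheta)'=-\big((k-1)(p-1)+1\big)\varrho^{p-1}\sin\vartheta .$$
Hence $H=r^k\Theta(\theta)$ satisfies $\Delta_pH=0$ and $|\nabla H|=r^{k-1}\varrho$.

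The angle at which $\vartheta$ reaches $\pi$ depends continuously on $k$ and tends to $0$ as $k\to\infty$. Fix
$$k>1+\frac2{2-p}$$
so that this angle is $\pi/N$ for an integer $N\ge2$.

Then $H>0$ in the sector $S=\{0<\theta<\pi/N\}$. Also $H$ is *odd*, by which we mean that it changes sign under reflection in each line $\theta\in\frac\pi N\mathbb Z$. Across $S$, the argument $\theta+\pi/2-\vartheta$ of $\nabla H$ decreases from $\pi/2$ to $\pi/N-\pi/2$. So $\mathbf e\cdot\nabla H>0$ in $S$, where $\mathbf e$ is the unit bisector of $S$.

### Step 2. A self-similar profile

Let $g_0=r^{-\gamma}\sin N\theta$ and $b_\pm=g_0\pm r^{-\gamma-p'}$. Then
$$\beta(\mathcal Eb_\pm)=\mp(p')^{p-1}r^{-\gamma(p-1)-p}.$$
Moreover $|\Delta_pb_\pm|\le Cr^{-\gamma(p-1)-p}$ wherever $r\ge1$ and $|\nabla b_\pm|\ge cr^{-\gamma-1}$.

This gradient bound holds for $b_+$ throughout $S$. Also $\mathcal Pr^{-\gamma}=\Delta_pr^{-\gamma}\le0$, because $(\gamma+1)(p-1)<1$. Since $b_+>r^{-\gamma}$ in $S\cap B_1$, the function
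$$\overline U=\min\{r^{-\gamma},b_+\}$$
is a supersolution in $S$ for large $\Lambda$. It belongs to $W^{1,p}(S\cap B_R)$ because $(\gamma+1)p<2$.

The function $b_-$ has exactly one critical point in $\overline S$, and it is positive there. So the gradient bound holds on $S\cap\{0\le b_-\le2s_0\}\subset\{r\ge1\}$ for some $s_0>0$. Choose a concave nondecreasing $G\in C^2$ such that $G(s)=s$ for $s\le s_0$, $G$ is constant for $s\ge2s_0$, and $(G')^{p-1}$ is Lipschitz. On the compact set $S\cap\{b_-\ge s_0\}$, the function $\Delta_pG(b_-)$ is bounded, and
$$\mathcal EG(b_-)=\gamma\big(G(b_-)-b_-G'(b_-)\big)+G'(b_-)\,\mathcal Eb_->0 .$$
Hence $\underline U=G(b_-)_+$ is a subsolution in $S$ for large $\Lambda$. We fix such a $\Lambda$.

We have $\underline U\le g_0\le\overline U$ in $S$, and $\underline U=0$ on $\partial S$. Solve $\mathcal PU_R=0$ in $S\cap B_R$ between these barriers, and extend $U_R$ oddly. The extension is a weak solution in $B_R$, because the alternating sum of a test function over the reflection group vanishes on $\partial S$.

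Since $|U_R|\le r^{-\gamma}\in L^p_{\rm loc}$, we may let $R\to\infty$ along a subsequence. We obtain an odd solution $U\in C^{1,\alpha}_{\rm loc}(\mathbb R^2)$. It is positive in $S$ by Harnack's inequality, and the barriers give
$$|U-g_0|\le Cr^{-\gamma}\min\{1,r^{-p'}\}. \tag{6}$$

### Step 3. Behaviour at the origin

We claim that $U_s:=s^{-k}U(s\,\cdot)\to c_*H$ in $C^2_{\rm loc}(\mathbb R^2\setminus\{0\})$ as $s\to0$, for some $c_*>0$.

*Lower bound.* In $S$ we have $\Delta_pU+\Lambda\beta(y\cdot\nabla U)\le0$. So $U-v$ has no local minimum in $S$ at a point where $v$ is $C^2$, $\nabla v\neq0$ and $\Delta_pv+\Lambda\beta(y\cdot\nabla v)>0$.

Apply this first to small multiples of Hopf's barrier $e^{-A|y-y_0|^2}-e^{-AR^2}$ on an annulus, with $A$ large. It shows that the inner normal derivative of $U$ is positive on $\partial S\setminus\{0\}$. Hence $U\ge c_0H$ on $S\cap\partial B_1$ for some $c_0>0$. Applying it next to $v=c_0H$ gives $U\ge c_0H$ in $S\cap B_1$.

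*Upper bound.* Let $0<\epsilon<p/k$ and $Z=H-H^{1+\epsilon}$. For small $r$, in $S$,
$$\Delta_pZ\le-cH^{\epsilon-1}|\nabla H|^p\le-c\,r^{k(p-1)+k\epsilon-p}.$$
For $a>0$ put $Z_a(y)=Z(y+a\mathbf e)$. In $S$ we have $|y|\le|y+a\mathbf e|$, so $|\mathcal EZ_a|\le C|y+a\mathbf e|^k$. For small $a$ and $s$ it follows that, on $\overline{S\cap B_s}$,
$$\mathcal PZ_a<0,\qquad\nabla Z_a\ne0,\qquad Z_a>0,\qquad Z_a\ge Z.$$

Since $\mathcal P$ is homogeneous, $U/Z_a$ cannot attain a positive maximum inside $S\cap B_s$. Letting $a\to0$ gives
$$U\le M(s)Z\ \text{ in }S\cap B_s,\qquad M(s):=\sup_{S\cap\partial B_s}U/Z<\infty .$$
So $M$ is nondecreasing, and $c_*:=M(0+)\ge c_0$.

*The limit.* The functions $U_s$ are locally uniformly bounded and solve $\Delta_pU_s+s^p\Lambda\beta(\mathcal EU_s)=0$. Any subsequential $C^1_{\rm loc}$ limit $U_0$ is odd and $p$-harmonic. It satisfies $U_0\le c_*H$ in $S$ and $\sup_{S\cap\partial B_1}U_0/H=c_*$.

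Thus $U_0$ and $c_*H$ agree to first order at some point of $\overline S\cap\partial B_1$. Near any such contact point both gradients are nonzero, so the difference solves a linear uniformly elliptic equation. Hopf's lemma, the strong maximum principle and connectedness give $U_0=c_*H$. Schauder estimates upgrade the convergence to $C^2$, which proves the claim.

We now rename $c_*H$ and $c_*\Theta$ as $H$ and $\Theta$. As $r\to0$,
$$|\nabla(U-H)|+r|D^2(U-H)|=o(r^{k-1}),\qquad|H|\le|\mathcal EU|\le Cr^k. \tag{7}$$
For the second statement, note that $\mathcal E(U-H)$ is odd and has gradient $o(r^{k-1})$. It is therefore $o(|H|)$, while $\mathcal EH=(\gamma+k)H$.

### Step 4. A supersolution of the linearized operator

Let $A=D\beta(\nabla H)$ and $L=\operatorname{div}(A\nabla\,\cdot)$. Put
$$\mu=(k-1)(p-2),\qquad E=r^\mu|\Theta|^{p-2}.$$

The components of $\nabla H$ are annihilated by $L$. The $2\times2$ matrix $AD^2H$ is trace-free, and $D^2H\neq0$ because $D^2H\,y=(k-1)\nabla H$. Hence $\det D^2H<0$, and the Cayley–Hamilton theorem gives
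$$D^2H\,A\,D^2H=|\det D^2H|\operatorname{cof}A.$$
The chain rule now gives the following form of an identity of Alessandrini [Al]:
$$L|\nabla H|^\tau=\tau(\tau+p-2)\,|\det D^2H|\,|\nabla H|^{\tau+p-4}.$$
Take $\tau=2/(k-1)$, which is less than $2-p$. Then $L|\nabla H|^\tau\le-cr^\mu$.

The zeros of $\Theta$ are simple, so $L(r^2|\Theta|^p)\ge cE-Cr^\mu$. For small $\epsilon_0>0$, set
$$\Phi=|\nabla H|^\tau-\epsilon_0r^2|\Theta|^p.$$
This function is homogeneous of degree $2$, comparable to $r^2$, and invariant under the reflections. It belongs to $C^1\cap W^{2,1}_{\rm loc}$ and satisfies
$$L\Phi\le-cE,\qquad r^\mu\big(|D^2\Phi|+|\nabla\Phi|/r\big)\le CE. \tag{8}$$

### Step 5. The instability

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put
$$\delta=r_1^k,\qquad P=-\frac\delta\ell\,\chi(r/r_1)\,\Phi,\qquad W=(\delta+P)_+ .$$
We claim that $\mathcal P(U+\delta+P)\ge0$ in $\{\Phi<2\ell\}$, if first $\ell>0$ and then $r_1>0$ are chosen small.

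Write $\Delta_pv=D\beta(\nabla v):D^2v$. Suppose that
$$|\nabla P|+|\nabla(U-H)|+r|D^2(U-H)|\le\eta r^{k-1}$$
with $\eta$ small. The smoothness and homogeneity of $D\beta$ away from $0$ then give
$$|\Delta_p(U+P)-\Delta_pU-LP|\le C\eta\,r^\mu\big(|D^2P|+|\nabla P|/r\big). \tag{9}$$
We have $|\nabla P|\le C(r_1^2/\ell)r^{k-1}$. Together with (7), this lets us make $\eta$ as small as we wish. There are three regions.

*Region $r\ge2r_1$.* By (8) and (9),
$$\Delta_p(U+P)-\Delta_pU\ge c\,\frac\delta\ell E.$$
Also $\mathcal E(\delta+P)\ge-C(\delta/\ell)r^2$. Since $p<2$, we have $|\beta(a+b)-\beta(a)|\le C|a|^{p-2}|b|$. So (7) gives
$$\beta(\mathcal E(U+\delta+P))-\beta(\mathcal EU)\ge-C\frac\delta\ell r^2|H|^{p-2}=-Cr^p\,\frac\delta\ell E .$$
Here $r^2\le C\ell$, so the claim holds in this region for small $\ell$.

*Region $r_1\le r\le2r_1$.* The unbounded part of $D^2P$ is $-(\delta/\ell)\chi D^2\Phi$. Hence (8) and (9) give
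$$\Delta_p(U+P)-\Delta_pU\ge\frac\delta\ell\big(c\chi E-Cr_1^\mu\big)\ge-\frac C\ell\,r_1^{2-p}\,\delta^{p-1}.$$
For small $r_1$ we have $\mathcal E(\delta+P)\ge\gamma\delta/2$, while $|\mathcal EU|\le C\delta$. So the $\beta$-term increases by at least $c\delta^{p-1}$. This gain dominates for small $r_1$.

*Region $r\le r_1$.* Adding the constant $\delta$ leaves $\Delta_pU$ unchanged and increases $\mathcal EU$.

Away from the origin, $U+P$ is of class $C^1\cap W^{2,1}_{\rm loc}$ in $\{\Phi<2\ell\}$, with nonvanishing gradient. The pointwise inequalities therefore hold weakly, and the claim follows.

By Kato's inequality, and then by reflection,
$$\mathcal P(U+W)\ge0\ge\mathcal P(U-W)\quad\text{in }\mathbb R^2.$$
The function $W$ is Lipschitz, has compact support, and equals $\delta$ on $B_{r_1}$.

### Step 6. Two solutions

Put $u^\pm(x,t)=\rho(t)^{-\gamma}(U\pm W)(x/\rho(t))$. For $t>0$, $u^+$ is a locally Lipschitz subsolution of (H), and $u^-$ is a locally Lipschitz supersolution. By (6), for some $C_1\ge2$,
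$$|u^\pm(t)-g_0|\le\kappa_t:=C_1|x|^{-\gamma}\min\{1,(\rho(t)/|x|)^{p'}\}.$$
Choose $\zeta\in C_c^\infty(\Omega;[0,1])$ with $\zeta=1$ on a ball $B_d$. Put
$$g=\zeta g_0,\qquad K=(2+C_1)d^{-\gamma}.$$

For $s>0$, let $g_s^\pm$ be the truncation of $\zeta(g_0\pm\kappa_s)$ to the interval $[-\|u^+(s)\|_\infty,\|u^+(s)\|_\infty]$. These functions are constant near $0$, so they belong to $C_0(\Omega)$. They satisfy
$$u^+(s)-K\le g_s^+,\qquad g_s^-\le u^-(s)+K .$$
Their gradients are bounded by $C|x|^{-\gamma-1}\in L^p(\Omega)$, and they converge a.e. to $g$. Hence $g_s^\pm\rightharpoonup g$ in $W_0^{1,p}$ as $s\to0$.

Let $z_s^\pm$ solve (H) with data $g_s^\pm$. Outside $B_d$ we have $u^+-K<0<u^-+K$. Theorem 4 therefore gives
$$z_s^+(t)\ge u^+(s+t)-K,\qquad z_s^-(t)\le u^-(s+t)+K .$$
By (K), along a sequence $s\to0$, the $z_s^\pm$ converge to solutions $z^\pm$ with the same datum $g$. On $B_{r_1\rho(t)}$ we obtain
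$$z^+(t)-z^-(t)\ge2\delta\rho(t)^{-\gamma}-2K,$$
which is positive for small $t$.

Finally, uniqueness for $p=2$ is classical, and for $p>2=n$ it follows from Theorem A. ∎

## 4. Proof of Theorem C

Chen and Safonov [CS] showed that Harnack's inequality can fail for $au_t=(Au_x)_x$ when both coefficients oscillate. We produce a related effect in the nonlinear equation by a second-order expansion, as in the power series method of control theory. We then repeat it on infinitely many scales.

Write $\mathcal Lu=\beta_p(u_t)-(\beta_m(u_x))_x$.

### Step 1. One cell

**Lemma 7.** *Let $p\ne2$ and $m\ne2$. There are $\sigma\in\{\pm1\}$ and smooth functions $U,V$ on $[0,1]\times\mathbb R$, periodic in $t$ and arbitrarily small in $C^1$, such that*
$$\mathcal L(\sigma t+x+U)<\mathcal L(\sigma t+2x+V)\quad\text{on }[0,1]\times\mathbb R .$$
*Moreover $V=U_t=0$ near $x=0$ and $x=1$, and $U_x=0$ at these two points.*

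*Proof.* For $i=1,2$ put $A_i=\beta_m'(i)$ and $\mathcal H_i=(p-1)\partial_t-A_i\partial_x^2$. Since $m\ne2$, we have $A_1\ne A_2$.

Let $Z=z(x)\sin t$ with $0\ne z\in C_c^\infty(0,1)$. Put $U_1=\mathcal H_2Z$ and $V_1=\mathcal H_1Z$, so that $\mathcal H_1U_1=\mathcal H_2V_1$. Take
$$U=\varepsilon U_1+\varepsilon^2U_2,\qquad V=\varepsilon V_1+\varepsilon^2V_2.$$
By Taylor's formula, the left side of the desired inequality minus the right side equals
$$\varepsilon^2(\mathcal H_1U_2-\mathcal H_2V_2+q)+O(\varepsilon^3),$$
where
$$q=\tfrac12\beta_p''(\sigma)\big(U_{1,t}^2-V_{1,t}^2\big)-\tfrac12\partial_x\big(\beta_m''(1)U_{1,x}^2-\beta_m''(2)V_{1,x}^2\big).$$
The mean of $q$ over $[0,1]\times[0,2\pi]$ is
$$\bar q=\tfrac14\,\sigma(p-1)(p-2)(A_2^2-A_1^2)\int_0^1(z'')^2\,dx .$$
This is nonzero, and we choose $\sigma$ so that $\bar q<0$.

Let $q_0(x)$ be the time mean of $q$. Define $G$ and $\kappa$ by
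$$G=-\frac{\int_0^t(q-q_0)\,dt'}{(p-1)(A_2-A_1)},\qquad A_1\kappa''=q_0-\bar q,\quad\kappa(0)=\kappa'(0)=0.$$
Then $G$ is periodic and vanishes near $x=0,1$, and $\kappa'(1)=0$. With $U_2=A_2G+\kappa$ and $V_2=A_1G$ we get
$$\mathcal H_1U_2-\mathcal H_2V_2+q=\bar q<0.$$
It remains to take $\varepsilon$ small. ∎

### Step 2. A cascade of cells

For $\ell>0$, let $\lambda=(\ell+1)/\ell$ and $P(x)=\ell^{-1/(m-1)}|x|^{m'}/m'$. On $[\ell,\lambda\ell]$ put
$$\tilde U=U(x-\ell,t)+K,\qquad\tilde V=V(x-\ell,t).$$
Extend both functions to $x>0$ by the rule $F(\lambda x,\lambda^{m'}t)=\lambda^{m'}F(x,t)$, and then evenly in $x$. Choose the constant $K$ so that $\tilde U$ is continuous; this is possible because $U(0,t)$ and $U(1,t)$ do not depend on $t$. By Lemma 7, both extensions are $C^1$ for $x\neq0$. Set
$$\hat u=(\sigma+c)t+P+\tilde U,\qquad\hat v=\sigma t+2P+\tilde V .$$

As $\ell\to\infty$, we have $P'\to1$ and $P''\to0$ uniformly on $[\ell,\ell+1]$. Fix $\ell$ large and $c>0$ small. On this cell we then have $0<\hat u_x<\hat v_x$ and $\mathcal L\hat u\le\mathcal L\hat v-c_0$ for some $c_0>0$.

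The scaling leaves $\mathcal L$ invariant, so on $\mathbb R^2$
$$\mathcal L\hat u\le\mathcal L\hat v-c_0\ \text{ a.e.},\qquad\hat u-\hat v\le ct-c_1|x|^{m'},\qquad(\hat u-\hat v)(0,t)=ct, \tag{10}$$
with $c_1>0$. By the same scaling, the time derivatives are bounded. The fluxes $\beta_m(\hat u_x)$ and $\beta_m(\hat v_x)$ are $O(|x|)$ and uniformly Lipschitz in $x$, including across $x=0$. Thus $\mathcal L\hat u$ and $\mathcal L\hat v$, as distributions, are bounded functions.

### Step 3. Placing the cascade in $\Omega$

Write $\mathcal Nu=\beta_p(u_t)-\Delta_mu$. Assume $B_{2R}\subset\Omega$, and put $d=|x|-R$. Let $a<R/4$ be a small cell endpoint. On the shell $\Sigma=\{|d|<a\}$ define
$$u=\hat u(d,t)+C_0,\qquad v=\hat v(d,t)+C_0.$$
The curvature term in $\Delta_m$ is $(n-1)/|x|$ times the flux, which is $O(a)$. So (10) gives $\mathcal Nu\le\mathcal Nv$ in $\Sigma$ when $a$ is small.

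Near $\partial\Sigma$, the function $v-\sigma t$ does not depend on $t$. Outside $\Sigma$ put
$$v=\sigma t\,\chi(|d|)+v_*(|d|).$$
Here $v_*$ is a $C^1$ continuation of $v-\sigma t$ that vanishes on $[2a,\infty)$; we choose $C_0$ to allow this. The cutoff $\chi$ equals $1$ on $[0,2a]$ and $0$ on $[3a,\infty)$. We choose both functions so that $\beta_m(v_*')$ and $\beta_m(\chi')$ are Lipschitz. Then
$$f:=\mathcal Nv\in L^\infty(Q),\qquad w_0:=v(0)\in\mathcal D_0\cap L^\infty.$$

Fix $T_0\in(0,T)$ with $cT_0<c_1a^{m'}/2$, and work on $(0,T_0)$. By (10), $u<v$ near $\partial\Sigma$. Let $y=u\vee v$ in $\Sigma$ and $y=v$ elsewhere. Then $y$ is a subsolution with $y(0)=w_0$, and $y>v$ near $\{d=0\}$ for $t>0$. It remains to find a solution above $y$.

### Step 4. The second solution

Let $a_i=\lambda^{-i}a$. On $\{|d|<a_i\}$, replace $\tilde U$ and $\tilde V$ by their values at $a_i$, which are constants. The modified functions $u_i,v_i$ match the old ones to first order at $|d|=a_i$. On that set, $\mathcal Nu_i$ and $\mathcal Nv_i$ are bounded by a constant $M_0$ independent of $i$.

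Put $f_i=M_0$ on $\{|d|<a_i\}$ and $f_i=f$ elsewhere. Then:

- $y_i=u_i\vee v_i$, extended by $v$ outside $\Sigma$, is a subsolution for $f_i$, and $y_i\to y$ uniformly;
- the $f_i$ are uniformly bounded and converge to $f$ in $L^{p'}$;
- each $f_i$ satisfies (F1), because only finitely many cells remain.

Run the scheme (4) from $w_0$ with source $f_i$ and step $h_i$. Let $z_i$ and $\bar z_i$ be the piecewise affine and piecewise constant interpolants, and let $\bar f_i$ be the piecewise averaged source. By Proposition 3, we can choose $h_i\to0$ so that $\bar z_i\ge y-o(1)$ uniformly.

We pass to the limit as in [AS, §4.6]. Since $0\in\partial\phi(0)$, inequality (3) gives $\|w_j\|_\infty\le\|w_{j-1}\|_\infty+Ch_i$. So the $z_i$ are uniformly bounded. Testing (4) with $d_j$ gives, at grid times $t$,
$$\int_0^t\!\!\int_\Omega|\partial_tz_i|^p+\phi(z_i(t))\le\phi(w_0)+\int_0^t\!\!\int_\Omega\bar f_i\,\partial_tz_i .$$
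Bounded subsets of $W_0^{1,m}\cap L^\infty$ are relatively compact in $L^p$. Along a subsequence, therefore, $z_i$ and $\bar z_i$ converge in $L^p(\Omega)$, uniformly in $t$, to some $z$. We may also assume that $\partial_tz_i\rightharpoonup z_t$ in $L^p$ and $\beta_p(\partial_tz_i)\rightharpoonup b$ in $L^{p'}$.

Since $\bar f_i\to f$ strongly and subdifferentials are strongly-weakly closed, $f(t)-b(t)\in\partial\phi(z(t))$ for a.e. $t$. The chain rule [AS, Proposition 4.1] states that in this situation
$$\phi(z(T_0))-\phi(w_0)=\iint(f-b)z_t.$$
Together with the energy inequality, this gives
$$\limsup_i\iint\beta_p(\partial_tz_i)\,\partial_tz_i\le\iint b\,z_t.$$
By Minty's lemma, $b=\beta_p(z_t)$.

Thus $z$ and $v$ are bounded solutions with the same data $(w_0,f)$. They differ, since $z\ge y$.

Finally, shift both solutions to the interval $[T-T_0,T]$. On $[0,T-T_0]$, precede them by the function $t\,w_0/(T-T_0)$, whose source term is bounded. This gives two different bounded solutions of (P) with $g=0$ and the same $f\in L^\infty(Q)$. ∎
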